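# Dirac singularities are Callias ends: a short proof of the $L^2$-index formula for singular monopoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Yoshino's index theorem for monopoles with Dirac-type singularities on complete Riemannian 3-manifolds. A conformal change turns each singular point into a cylindrical end. On that end, the Lichnerowicz formula and the inequality $k(k\pm1)\ge 0$ for integers $k$ give a spectral gap. The gap implies that the conformal change preserves the $L^2$ kernels, so the formula follows from the index theorem without singularities.

## 1. Introduction

### The theorem

Let $(X,g)$ be a complete oriented Riemannian 3-manifold with a spin structure and spinor bundle $S$. Clifford multiplication satisfies $c(\alpha)^2=-|\alpha|^2$, and $c(e^1)c(e^2)c(e^3)=1$ for oriented orthonormal coframes. Thus $c(*\alpha)=-c(\alpha)$ for 1-forms $\alpha$.

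Let $Z\subset X$ be finite, let $M=X\setminus Z$, and let $r$ be the distance to $Z$. Let $V\to M$ be a Hermitian vector bundle with a unitary connection $A$ and a skew-Hermitian endomorphism $\Phi=i\Psi$, all smooth. Let $D$ be the Dirac operator on $S\otimes V$. We study the closed operators
$$
L_\pm=D\pm i\Psi,\qquad \operatorname{Dom}L_\pm=\{s\in L^2 : L_\pm s\in L^2\text{ as a distribution on }M\}.
$$
We make three assumptions.

**(H1)** Each $p\in Z$ is a Dirac-type singularity. That is, near $p$ the bundle $V$ is an orthogonal sum of line bundles $\ell_{p,j}$, of degrees $k_{p,j}\in\mathbb Z$ on small spheres oriented by the normal $\partial_r$, and
$$
r\Psi=\tfrac12K+O(r),\qquad \nabla(r\Psi)=O(1),\qquad\text{where } K=\operatorname{diag}(k_{p,j}).
$$

**(H2)** Near $Z$ we have $F_A=*\nabla\Phi+O(r^{-1})$.

**(H3)** There is a compact region $Y\subset X$ with smooth boundary, containing $Z$ in its interior, such that on $X\setminus Y$ the field $\Psi$ is bounded, $\Psi^2\ge m^2$ for a constant $m>0$, and $|\nabla\Psi|\to0$ at infinity.

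Let $V^+$ and $V^-$ be the positive and negative eigenbundles of $\Psi$ on $\partial Y$. As in [Y], boundaries of compact regions are oriented with the **inward** normal first.

**Theorem 1.** *Under (H1)–(H3), the operators $L_\pm$ are Fredholm and adjoint to each other, and*
$$
\operatorname{ind}L_\pm
=\mp\Big(\sum_{p\in Z}\sum_{k_{p,j}>0}k_{p,j}+\int_{\partial Y}c_1(V^+)\Big)
=\pm\Big(\sum_{p\in Z}\sum_{k_{p,j}<0}k_{p,j}+\int_{\partial Y}c_1(V^-)\Big).
$$

Since $\int \mathrm{ch}=\int c_1$ on a surface, this contains the main theorem of Yoshino [Y, Theorem 1.1]. He assumes in addition the exact Bogomolny equation $F_A=*\nabla\Phi$, bounded scalar curvature, and bounded $F_A$. (His bounds on $\Phi$ and $F_A$ are to be read away from the poles.)

### Previous work

The case $Z=\emptyset$ is the index theorem of Callias [C], extended to complete manifolds by Anghel [An] and Råde [R].

Kronheimer [K] related Dirac singularities to circle-invariant instantons. Pauly [P] used this relation to compute the index of the deformation complex of singular $SU(2)$-monopoles on closed 3-manifolds. Indices of singular monopoles were also computed on $\mathbb R^3$ by Moore, Royston and Van den Bleeken [MRV], and on $\mathbb R^2\times S^1$ by Cherkis and Kapustin [CK] and by Foscolo [F].

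The only proof of the general statement that I know is Yoshino's. It has four stages:

1. approximation by flat Dirac monopoles, using Pauly's extension theorem for the lifted instanton;
2. construction of local right inverses and $L^3$ estimates, using the spectra of twisted Dirac operators on $S^2$;
3. for closed $X$, construction of a closed 4-manifold with a circle action, and the equivariant Atiyah–Singer theorem;
4. for general $X$, a model computation on $\mathbb R^3$, several excisions, and Råde's theorem.

### What is new

The contribution is the proof, given in §§3–4. It replaces all of the above, except the nonsingular theorem, by two short lemmas. All weights, including zero, and both closed and open manifolds are treated at once. The slightly weaker hypotheses are a by-product.

The nonsingular theorem can be quoted, as it is in [Y]. For completeness, the appendix derives it from Riemann–Roch, which is therefore the only index theorem the paper depends on.

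The individual techniques have precedents. Conformal covariance of the Dirac operator [H] was used to study $L^2$ kernels by Lott [L], and on conical manifolds by Legrand and Moroianu [LeM]. Hardy inequalities are a familiar tool for the domains of Dirac–Coulomb operators [EL]. The truncated weight in Lemma 4 follows Agmon's method [Ag].

## 2. Standard facts

In this section $M$ is any Riemannian spin 3-manifold, $V$ is any Hermitian bundle with unitary connection, and $\Psi$ is any smooth Hermitian endomorphism. The operators $L_\pm=D\pm i\Psi$ have their maximal domains and are formal adjoints. The Leibniz rule and the Lichnerowicz formula [LM, §II.8] give
$$
L_\mp L_\pm=D^2+\Psi^2\pm i\,c(\nabla\Psi),\qquad
D^2=\nabla^*\nabla+\tfrac14\mathrm{Sc}+c(F_A). \tag{1}
$$

**(a) Fredholm criterion.** By interior elliptic regularity, $\operatorname{Dom}L_\pm$ embeds continuously in $H^1_{\rm loc}$. Suppose that for some compact $Q\subset M$,
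$$
\|s\|\le C\big(\|L_\pm s\|+\|s\|_{L^2(Q)}\big)\qquad\text{for all } s\in\operatorname{Dom}L_\pm. \tag{2}
$$
Then Rellich's lemma shows that $L_\pm$ has finite-dimensional kernel and closed range. If (2) holds for both signs and $L_\pm^*=L_\mp$, both operators are therefore Fredholm, with
$$
\operatorname{ind}L_\pm=\dim\ker L_\pm-\dim\ker L_\mp .
$$

**(b) Complete metrics.** If $M$ is complete, there are $\chi_n\in C_c^\infty(M,[0,1])$ with $\chi_n\to1$ pointwise and $|d\chi_n|\le1/n$. For $s\in\operatorname{Dom}L_\pm$, we have $\chi_ns\to s$ in the graph norm. Hence $C_c^\infty$ is a core, and $L_\pm^*=L_\mp$.

Suppose also that both operators are *coercive at infinity*: for some $a>0$, we have $\|L_\pm s\|\ge a\|s\|$ for all $s\in C_c^\infty$ supported outside a fixed compact set. Apply this to $(1-\eta)s$, where $\eta\in C_c^\infty$ equals $1$ near that set. This gives (2), so $L_\pm$ are Fredholm.

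**(c) The nonsingular theorem.** Call $\Psi$ *admissible* if it is bounded, it is uniformly invertible outside a compact set, and $|\nabla\Psi|\to0$ at infinity. By (1), the operators $L_\pm$ are then coercive at infinity.

**Theorem 2** (Callias, Anghel, Råde). *Let $M$ be complete. Let $\Psi$ be admissible and uniformly invertible outside a compact region $N$ with smooth boundary. Let $V^+$ be its positive eigenbundle on $\partial N$. Then*
$$
\operatorname{ind}(D+i\Psi)=-\int_{\partial N}c_1(V^+).
$$

## 3. Two lemmas

We return to the setting of Theorem 1. Fix a small $r_0<1$, so that $U=\{0<r<r_0\}$ is a disjoint union of punctured geodesic balls, well inside $Y$, on which (H1) and (H2) hold. Choose a smooth function $\rho:M\to(0,1]$ equal to $r$ on $U$ and to $1$ outside $Y$. Put
$$
\hat g=\rho^{-2}g,\qquad \hat\Psi=\rho\Psi,\qquad \hat L_\pm=\hat D\pm i\hat\Psi,
$$
where $\hat D$ is the Dirac operator of $\hat g$ and the same connection $A$. The metric $\hat g$ on $M$ is complete, because $\hat g\ge g$ and $\int_0^{r_0}dr/r=\infty$.

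Under the usual unitary identification of spinor bundles, conformal covariance reads $\hat D(\rho s)=\rho^2Ds$; see [H] or [LM, §II.5]. Also $d\mathrm{vol}_{\hat g}=\rho^{-3}d\mathrm{vol}_g$. Hence, for $u=\rho s$,
$$
\hat L_\pm u=\rho^2L_\pm s,\qquad
\|u\|_{\hat g}^2=\int\frac{|s|^2}{\rho},\qquad
\|\hat L_\pm u\|_{\hat g}^2=\int\rho\,|L_\pm s|^2. \tag{3}
$$
Unmarked norms and integrals refer to $g$.

**Lemma 3 (spectral gap).** *There is a constant $C$ such that, for both signs,*
$$
\hat L_\mp\hat L_\pm\ \ge\ \tfrac14-Cr \tag{4}
$$
*as quadratic forms on $C_c^\infty(U)\subset L^2(\hat g)$. Equivalently, every $H^1$ section $s$ with compact support in $U$ satisfies*
$$
\frac14\int\frac{|s|^2}{r}\ \le\ \int r\,|L_\pm s|^2+C\int|s|^2. \tag{5}
$$

*Proof.* We evaluate the zeroth-order terms of (1) for $\hat g$ and $\hat\Psi$. First, (H1) gives
$$
|\nabla\hat\Psi|_{\hat g}=r\,|\nabla(r\Psi)|_g=O(r). \tag{6}
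$$
Second, with $\Delta=\operatorname{div}\operatorname{grad}$ we have $r\Delta r=2+O(r^2)$. The formula for scalar curvature under a conformal change gives
$$
\mathrm{Sc}_{\hat g}=r^2\,\mathrm{Sc}_g+4r\Delta r-6=2+O(r^2).
$$
Third, (H1) gives $\nabla\Psi=-\tfrac12r^{-2}K\,dr+O(r^{-1})$. So (H2) gives $F_A=-\tfrac i2r^{-2}K\,{*dr}+O(r^{-1})$, and
$$
\hat c(F_A)=r^2c(F_A)=\tfrac12\sigma K+O(r),\qquad\text{where }\sigma=i\,c(dr).
$$
Here $\sigma$ is a Hermitian involution of $S$, so it commutes with $K$. The two identities (1) now yield
$$
\hat L_\mp\hat L_\pm=\hat D^2+\tfrac14K^2+O(r),\qquad
\hat D^2\ge\tfrac12+\tfrac12\sigma K+O(r).
$$
Since $\hat D^2\ge0$, we may discard half of it:
$$
\hat L_\mp\hat L_\pm\ \ge\ \tfrac12\hat D^2+\tfrac14K^2+O(r)\ \ge\ \tfrac14\big(1+\sigma K+K^2\big)+O(r).
$$
The eigenvalues of $\sigma K+K^2$ have the form $k(k+1)$ or $k(k-1)$ with $k\in\mathbb Z$, so they are nonnegative. This proves (4). By (3), inequality (5) is (4) applied to $u=rs$. It extends to compactly supported $H^1$ sections by density. ∎

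The constant $\frac14$ is exactly what the next argument needs.

**Lemma 4.** *If $s\in\operatorname{Dom}L_\pm$, then $\int|s|^2/\rho<\infty$. Consequently $\rho s\in\operatorname{Dom}\hat L_\pm$.*

*Proof.* Write $L=L_\pm$. Integrability is in question only near $Z$. After multiplying by a cutoff, we may assume that $s$ vanishes outside $\{r\le r_0/2\}$. For $0<\delta<r_0/2$, put
$$
w=\min\big(1,\sqrt{r/\delta}\,\big).
$$
On $\{r>\delta\}$ we have $w=1$ and $dw=0$. On $\{r<\delta\}$ we have
$$
r|dw|^2=\frac{w^2}{4r}=\frac1{4\delta},\qquad 2r|dw|\le1 .
$$
For $\varepsilon>0$, the Lipschitz function $w_\varepsilon=\max(w-\varepsilon,0)$ vanishes near $Z$. Thus $w_\varepsilon s$ is an $H^1$ section with compact support in $U$, and
$$
|L(w_\varepsilon s)|\le|Ls|+|dw|\,|s| .
$$
Apply (5) to $w_\varepsilon s$, expand the square, and let $\varepsilon\to0$ by monotone convergence. The result is
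$$
\frac1{4\delta}\int_{r<\delta}|s|^2+\frac14\int_{r>\delta}\frac{|s|^2}r
\ \le\ \|Ls\|^2+\|Ls\|\,\|s\|+\frac1{4\delta}\int_{r<\delta}|s|^2+C\|s\|^2 .
$$
The two integrals over $\{r<\delta\}$ are finite and cancel. What remains on the right is independent of $\delta$, so letting $\delta\to0$ proves the first claim. The second follows from (3) and $\rho\le1$. ∎

## 4. Proof of Theorem 1

**Step 1: adjointness.** Testing against $C_c^\infty(M)$ shows that $L_\pm^*\subset L_\mp$. For the reverse inclusion, let $s\in\operatorname{Dom}L_+$ and $s'\in\operatorname{Dom}L_-$. Take the cutoffs $\chi_n$ of §2(b) for the complete metric $\hat g$, so that $|d\chi_n|_g\le1/(n\rho)$. Integration by parts gives
$$
\big|\langle\chi_nL_+s,s'\rangle-\langle\chi_ns,L_-s'\rangle\big|
=\big|\langle c(d\chi_n)s,s'\rangle\big|
\le\frac1n\int\frac{|s|\,|s'|}{\rho}.
$$
The last integral is finite by Lemma 4. Letting $n\to\infty$ gives $\langle L_+s,s'\rangle=\langle s,L_-s'\rangle$. Hence $L_\pm^*=L_\mp$.

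**Step 2: the Fredholm property.** The operators $\hat L_\pm$ are coercive at infinity on $(M,\hat g)$. Near $Z$ this follows from (4). Far out in $X$, where $\rho=1$, it follows from (1) and (H3). By §2(b), the operators $\hat L_\pm$ are Fredholm, are adjoint to each other, and satisfy (2) for some compact $Q\subset M$.

Let $s\in\operatorname{Dom}L_\pm$. By Lemma 4 we may apply that estimate to $\rho s$. Using (3) and $\rho\le1$, we get
$$
\|s\|\le\|\rho s\|_{\hat g}
\le C\big(\|\hat L_\pm(\rho s)\|_{\hat g}+\|\rho s\|_{L^2(Q,\hat g)}\big)
\le C'\big(\|L_\pm s\|+\|s\|_{L^2(Q)}\big).
$$
By Step 1 and §2(a), the operators $L_\pm$ are Fredholm.

**Step 3: equality of indices.** By Lemma 4 and (3), the map $s\mapsto\rho s$ sends $\ker L_\pm$ injectively into $\ker\hat L_\pm$. It is onto, because $\|u/\rho\|\le\|u\|_{\hat g}$. Therefore
$$
\operatorname{ind}L_+=\operatorname{ind}\hat L_+ .
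$$

**Step 4: the formula.** Theorem 2 does not apply directly to $\hat\Psi$ if some weight is zero, so we shift $\hat\Psi$ by a constant. Since $\hat L_+$ is Fredholm, we can fix $0<\tau<\min(m,\frac14)$ so small that
$$
\operatorname{ind}\hat L_+=\operatorname{ind}\big(\hat D+i(\hat\Psi-\tau)\big).
$$
The eigenvalues $\frac12k_{p,j}-\tau$ of $\frac12K-\tau$ have modulus at least $\tau$, and they are positive exactly when $k_{p,j}>0$. By (H1), choose $0<\delta<r_0$ such that $|\hat\Psi-\frac12K|\le\tau/2$ on $\{r\le\delta\}$. On this set, the segment from $\hat\Psi-\tau$ to $\frac12K-\tau$ consists of uniformly invertible endomorphisms. So the positive eigenbundle of $\hat\Psi-\tau$ on the $\delta$-sphere about $p$ is isomorphic to $\bigoplus_{k_{p,j}>0}\ell_{p,j}$.

Outside $Y$, the field $\hat\Psi-\tau=\Psi-\tau$ is uniformly invertible, and its positive eigenbundle on $\partial Y$ is $V^+$. Together with (6) and (H3), this shows that $\hat\Psi-\tau$ satisfies the hypotheses of Theorem 2 on $(M,\hat g)$, with
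$$
N=Y\setminus\{r<\delta\}.
$$
On the small spheres, the inward normal of $N$ is $\partial_r$. Theorem 2 therefore gives
$$
\operatorname{ind}L_+=-\sum_{p\in Z}\sum_{k_{p,j}>0}k_{p,j}-\int_{\partial Y}c_1(V^+).
$$
By Step 1, $\operatorname{ind}L_-=-\operatorname{ind}L_+$. Finally, Stokes' theorem gives
$$
0=\int_{\partial N}c_1(V)=\sum_{p,j}k_{p,j}+\int_{\partial Y}c_1(V^+)+\int_{\partial Y}c_1(V^-),
$$
which turns the first expression in Theorem 1 into the second. ∎

## Appendix. The nonsingular theorem

A reader who accepts Theorem 2 can skip this appendix. We include a proof to confirm the sign and to show that no curvature bound is needed. It follows the usual strategy of reduction to a cylinder [An], using a large parameter in the manner of Witten [W].

**Normalization.** By §2, $D+i\Psi:\operatorname{Dom}D\to L^2$ is Fredholm for every admissible $\Psi$. Its index is therefore constant along segments of admissible fields. The index is also unchanged when the metric is deformed on a compact set. Indeed, after the usual identification of spinor bundles, $\operatorname{Dom}D$ and $L^2$ stay fixed up to equivalent norms, and the operator varies continuously.

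Put $\Sigma=\partial N$. Choose a collar $[-2,2]\times\Sigma$ in $M\setminus\operatorname{int}N$, with coordinate $t$, that meets $N$ in $\{t=2\}$. Then $\partial_t$ points into $N$. We may assume that the metric is a product on the collar.

Let $f:\mathbb R\to[-1,1]$ be smooth, with $f=1$ for $t\le-1$ and $f=-1$ for $t\ge1$. Regard $f$ also as a function on $M\setminus\operatorname{int}N$, equal to $1$ off the collar. On $M\setminus\operatorname{int}N$, let $P$ be the orthogonal projection onto the positive eigenbundle $V^+$. The Riesz integral formula for $P$ gives $|\nabla P|\le C|\nabla\Psi|$. Define the smooth field
$$
\Psi_0=fP-(1-P)\ \text{ outside }N,\qquad \Psi_0=-1\ \text{ on }N .
$$
Outside a compact set, $\Psi_0$ is the sign of $\Psi$. So for every $\lambda>0$ the segment from $\Psi$ to $\lambda\Psi_0$ is admissible, and
$$
\operatorname{ind}(D+i\Psi)=\operatorname{ind}(D+i\lambda\Psi_0).
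$$

**Reduction to the cylinder.** Let $D'$ be the Dirac operator of the product $\mathbb R\times\Sigma$, twisted by the pullback of $V^+|_\Sigma$ with a product unitary connection. Over the collar, identify this bundle unitarily with $V^+$.

Choose a real function $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $J$ be multiplication by $\chi(t)$ followed by the inclusion $V^+\subset V$. It takes sections on the cylinder to sections on $M$, and $\Psi_0J=Jf$. On the direct sum of the two $L^2$ spaces, put
$$
\mathbb D=\begin{pmatrix}D&0\\0&D'\end{pmatrix},\qquad
W=\begin{pmatrix}\Psi_0&J\\J^*&-f\end{pmatrix}.
$$
Then $W$ is bounded and self-adjoint, and
$$
W^2=\begin{pmatrix}\Psi_0^2+\chi^2P&0\\0&f^2+\chi^2\end{pmatrix}\ge1 .
$$
The commutator $[\mathbb D,W]$ is bounded. Its diagonal entries are $c(\nabla\Psi_0)$ and $-c(df)$. Its off-diagonal entries have compact support, and they have order zero because the principal symbols agree on the collar. Hence
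$$
\|(\mathbb D\pm i\lambda W)u\|^2\ge(\lambda^2-C\lambda)\|u\|^2
$$
on the core $C_c^\infty$. These two operators are adjoint to each other, so they are invertible for large $\lambda$.

By Rellich's lemma, the off-diagonal part of $W$ is compact as a map $\operatorname{Dom}\mathbb D\to L^2$. Removing it gives $\operatorname{ind}(D+i\lambda\Psi_0)+\operatorname{ind}(D'-i\lambda f)=0$. Thus
$$
\operatorname{ind}(D+i\Psi)=\operatorname{ind}(D'+i\lambda f).
$$

**The cylinder.** Write $D'=c(dt)\partial_t+B$, where $B$ is the Dirac operator of $\Sigma$ twisted by $V^+$. The involution $\sigma=i\,c(dt)$ anticommutes with $B$, and $D'^2=-\partial_t^2+B^2$. By (1) and an integration by parts in $t$,
$$
\|(D'\pm i\lambda f)u\|^2=\|Bu\|^2+\|(\partial_t\mp\lambda f\sigma)u\|^2 .
$$
This holds on $C_c^\infty$, and hence on the domain. So the kernel of $D'\pm i\lambda f$ consists of the $L^2$ sections of the form
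$$
u=\exp\Big(\pm\lambda\sigma\int_0^tf\Big)v,\qquad v\in\ker B .
$$
Since $\int_0^tf=-|t|+O(1)$, such a section lies in $L^2$ exactly when $\sigma v=\pm v$.

For an oriented orthonormal coframe $e^1,e^2$ of $\Sigma$, we have $c(dt)c(e^1)c(e^2)=1$. The chirality operator $i\,c(e^1)c(e^2)$ of $\Sigma$ is therefore $-\sigma$. The Riemann–Roch theorem says that the positive-chirality part $B^+$ of $B$ has index $\int_\Sigma c_1(V^+)$. Hence
$$
\operatorname{ind}(D'+i\lambda f)=-\operatorname{ind}B^+=-\int_\Sigma c_1(V^+).\qquad∎
$$
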